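\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbf S_N^c}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\id}{\mathbf 1}

\begin{document}

\title{A short proof of the phase-averaged Kac--Rice formula\\ for non-Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fyodorov's phase-averaged Kac--Rice formula expresses the joint empirical measure of the eigenvalues and unit right eigenvectors of a matrix $X$ through the Dirac factor $\delta^{(2N)}((X-z\id_N)\bv)$. We give a short elementary proof. Put an eigenvalue at the origin and take its eigenvector as the first basis vector. The first column of $X-z\id_N$ is then divisible by $z$, and dividing it out leaves an invertible matrix whose determinant at the origin is the derivative of the characteristic polynomial. One dilation and dominated convergence finish the argument. No group integral, singular value, coarea formula or inverse function theorem is needed. The same proof covers continuous test functions, holomorphic matrix pencils and non-Gaussian regularizations, and with one extra line the real eigenvalues of a real matrix.
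\end{abstract}

\section{Introduction}

Vectors are columns, $\bv^*$ is the conjugate transpose of $\bv$, $|\bv|$ is its Euclidean norm, and $\be_1=(1,0,\ldots,0)^T$. Lebesgue measure on $\C^k$ is written $d^{2k}\by$. Our normalizations are those of \cite{Fyo}. The unit sphere $\Sph\subset\C^N$ carries the measure
\begin{equation}\label{mu}
d\mu_N(\bv)=\delta(\bv^*\bv-1)\,d^{2N}\bv=\tfrac12\,dS(\bv),
\end{equation}
where $dS$ is surface area. The Dirac factor of a $\C^N$-valued map is the weak limit, as $\epsilon\downarrow0$, of the composition of that map with the kernel
\begin{equation}\label{kernel}
\delta^{(2N)}_\epsilon(\by)=\epsilon^{-N}g\!\left(\by/\sqrt\epsilon\right),
\qquad g(\by)=(2\pi)^{-N}e^{-|\by|^2/2}.
\end{equation}
The existence of this limit is part of what has to be proved.

Let $X$ be an $N\times N$ complex matrix with distinct eigenvalues $z_1,\ldots,z_N$ and unit right eigenvectors $\bv_1,\ldots,\bv_N$. The solutions of $(X-z\id_N)\bv=0$ in $\C\times\Sph$ form $N$ circles $\{(z_a,e^{i\phi}\bv_a):0\le\phi<2\pi\}$. The formula studied here writes the sum of the uniform probability measures on these circles in a form that can be averaged over a random $X$.

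\subsection{An overview of previous works}

According to the account in \cite{Fyo}, an averaged version of the formula was first stated, without proof, by Sommers and Iida \cite{SI}. Fyodorov \cite{Fyo} recognized it as a Kac--Rice formula, proved it, and developed it into a method of computation. It has since been applied to complex symmetric matrices \cite{AFS}, coupled Ginibre matrices \cite{DF}, an ensemble interpolating between the classes A and AI$^\dagger$ \cite{CM}, and the Hermitian Rosenzweig--Porter model \cite{FSS}.

There are two main routes to the formula in \cite{Fyo}. The first, in Appendix~A there, evaluates the regularized integral over the sphere by the Harish-Chandra--Itzykson--Zuber formula, or alternatively by a Fourier integral. It continues the answer to coinciding singular values, expands the smallest singular value near an eigenvalue, and recovers the dependence on $\bv$ by a compactness argument. That appendix also derives the underlying scalar identity by induction on $N$. The second route, in Appendix~B there, is the shortest earlier proof we know. It uses the coarea formula and the submersion theorem to reduce the problem to a normal Jacobian. This Jacobian is computed from the singular values and the left null vector of $X-z_a\id_N$, and is compared with the derivative of the characteristic polynomial by means of the adjugate matrix.

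Closely related formulas hold after integration over the matrix. Armentano, Beltr\'an, B\"urgisser, Cucker and Shub \cite{ABBCS} apply the coarea formula on the variety of eigenpairs. Ghosal and Remy \cite{GR} compute the Jacobian of eigenpair coordinates for Hermitian matrices. Han \cite{Han} obtains a projective formula for Gaussian band matrices from the general Kac--Rice theorem for random fields.

\subsection{Overview of the paper}

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Phase-averaged Kac--Rice formula, {\cite[Theorem 1.1]{Fyo}}]\label{main}
Suppose that $X\in\mathcal M_N(\C)$ has distinct eigenvalues $z_1,\ldots,z_N$, with unit right eigenvectors $\bv_1,\ldots,\bv_N$, and let $p_X(z)=\det(X-z\id_N)$. For every continuous compactly supported function $F$ on $\C\times\Sph$,
\begin{equation}\label{KR}
\lim_{\epsilon\downarrow0}\frac1\pi\int_\C\int_{\Sph}F(z,\bv)\,
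\delta^{(2N)}_\epsilon\big((X-z\id_N)\bv\big)\,|p_X'(z)|^2\,d\mu_N(\bv)\,d^2z
=\sum_{a=1}^N\int_0^{2\pi}F(z_a,e^{i\phi}\bv_a)\,\frac{d\phi}{2\pi}.
\end{equation}
In other words, $\frac1\pi\delta^{(2N)}((X-z\id_N)\bv)\,|p_X'(z)|^2$ is the distributional density of the phase-averaged empirical measure of eigenpairs with respect to $d^2z\,d\mu_N(\bv)$.
\end{theorem}

Section~\ref{discussion} explains the idea and states the result for matrix pencils, where the proof is no longer. The whole proof is in Section~\ref{proof}. Beyond the standard reduction by a partition of unity, it needs only polar coordinates in one complex variable, linear changes of variables and dominated convergence. Section~\ref{real} treats real eigenvalues. The Appendix, which the proof does not use, checks that the limit is also the coarea pull-back, as asserted in \cite{Fyo}.

\section{Discussion of the main results}\label{discussion}

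\subsection{Dividing out a column: an informal introduction}

Suppose that $0$ is a simple eigenvalue of $X$ with eigenvector $\be_1$. Then
\[
X-z\id_N=\begin{pmatrix}-z&\mathbf h^*\\0&Y-z\id_{N-1}\end{pmatrix}
=M(z)\begin{pmatrix}z&0\\0&\id_{N-1}\end{pmatrix},
\qquad
M(z)=\begin{pmatrix}-1&\mathbf h^*\\0&Y-z\id_{N-1}\end{pmatrix},
\]
and $\det M(0)=p_X'(0)\neq0$. Write $\bv=(c,\bw)$ with $c\in\C$ and $\bw\in\C^{N-1}$. Formally, for $z$ near $0$,
\[
\delta^{(2N)}\big((X-z\id_N)\bv\big)=|\det M(z)|^{-2}\,\delta^{(2)}(zc)\,\delta^{(2N-2)}(\bw).
\]
On the sphere $\bw=0$ forces $|c|=1$, so $\delta^{(2)}(zc)$ may be replaced by $\delta^{(2)}(z)$. The factor $|\det M(0)|^{-2}$ cancels $|p_X'(0)|^2$, and what remains is the uniform measure on the circle $|c|=1$. This calculation is only a guide. Section~\ref{proof} carries it out at positive $\epsilon$.

\subsection{Holomorphic matrix pencils}

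The division of a column does not depend on the linearity of $X-z\id_N$ in $z$.

\begin{theorem}\label{pencil}
Let $\Omega\subset\C$ be open and let $B:\Omega\to\mathcal M_N(\C)$ be holomorphic. Suppose that all zeros $z_a$ of $p(z)=\det B(z)$ are simple, and choose unit vectors $\bv_a$ with $B(z_a)\bv_a=0$. For every $F\in C_c(\Omega\times\Sph)$,
\begin{equation}\label{KRpencil}
\lim_{\epsilon\downarrow0}\frac1\pi\int_\Omega\int_{\Sph}F(z,\bv)\,
\delta^{(2N)}_\epsilon\big(B(z)\bv\big)\,d\mu_N(\bv)\,d^2z
=\sum_a\frac1{|p'(z_a)|^2}\int_0^{2\pi}F(z_a,e^{i\phi}\bv_a)\,\frac{d\phi}{2\pi}.
\end{equation}
\end{theorem}

Theorem~\ref{main} is the case $B(z)=X-z\id_N$, applied to the test function $F\,|p_X'|^2$. Taking instead $F$ independent of $\bv$ gives the scalar identity \cite[Eq.~(2.5)]{Fyo},
\[
\frac1\pi\int_{\Sph}\delta^{(2N)}\big(B(z)\bv\big)\,d\mu_N(\bv)=\delta^{(2)}\big(\det B(z)\big).
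\]

\subsection{Discussion of the method}

Each ingredient is classical. A basis that begins with an eigenvector is the partial Schur decomposition of \cite{EKS}, which also appears in \cite[Section 3.1]{Fyo}. Dividing a column by $z$ is the simplest case of the local Smith form, see for example \cite{WY}. For the linear pencil, $M(0)$ is $X$ with one column replaced by minus the eigenvector, a matrix familiar from Newton's method for eigenpairs \cite{DMW}. Our coordinates on the sphere are the complex form of Archimedes' hat-box theorem. Dilation by $\sqrt\epsilon$ is Laplace's method, which \cite{Fyo} mentions in Section~2.1 and applies to the variable $z$ in Appendix~A.

What we add is their combination, with $z$ and $\bw$ dilated together. The factorization then does both jobs of the earlier proofs. Its determinant gives the constant $|p'(z_a)|^{-2}$, so there is no Jacobian to compute and identify. Its invertibility gives a Gaussian majorant on the whole sphere, so neither a local inversion of the map $(z,\bv)\mapsto B(z)\bv$ nor a separate tail estimate is required.

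The theorem concerns a fixed matrix. Its right-hand side is bounded by $N\|F\|_\infty$, so the identity can be averaged over any ensemble with almost surely simple spectrum. Interchanging that average with the limit $\epsilon\downarrow0$ is a separate question, which we do not address.

\section{Proofs}

\subsection{Proof of Theorems \ref{pencil} and \ref{main}}\label{proof}

If $p$ has no zeros, then $|B(z)\bv|$ has a positive lower bound on the support of $F$, and both sides of Eq.~\eqref{KRpencil} vanish. Otherwise the open sets $\Omega\setminus\{z_{a'}:a'\ne a\}$ cover $\Omega$, so by a partition of unity in $z$ we may assume that $p$ has exactly one zero in $\Omega$. A translation of $z$ and a unitary change of the variable $\bv$ make this zero $0$ and its null vector $\be_1$. They preserve the measures and $|p'|$.

\medskip\noindent\emph{Factorization.}
The first column of $B(z)$ vanishes at $z=0$. Dividing that column by $z$ gives a holomorphic matrix $M(z)$ with
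\begin{equation}\label{factor}
B(z)\,(c,\bw)=M(z)\,(zc,\bw)\qquad(c\in\C,\ \bw\in\C^{N-1}).
\end{equation}
Since $\det M(z)=p(z)/z$, we have $\det M(0)=p'(0)$, and $M(z)$ is invertible throughout $\Omega$. By compactness there are $R,\kappa>0$ such that
\begin{equation}\label{lower}
|z|\le R\quad\text{and}\quad|M(z)\by|\ge\kappa|\by|\quad\text{for all }\by\in\C^N,\qquad\text{whenever }F(z,\cdot)\not\equiv0 .
\end{equation}

\medskip\noindent\emph{Dilation.}
In Eq.~\eqref{mu} write $\bv=(c,\bw)$ and $d^2c=\frac12\,d(|c|^2)\,d\phi$, and integrate over $|c|^2$. This gives
\begin{equation}\label{flat}
\bv=\big(e^{i\phi}\sqrt{1-|\bw|^2},\,\bw\big),\qquad
\frac1\pi\,d\mu_N(\bv)=\frac{d\phi}{2\pi}\,d^{2N-2}\bw,\qquad|\bw|<1
\end{equation}
(for $N=1$ the variable $\bw$ is absent). Put $t=\sqrt\epsilon$ and replace $(z,\bw)$ by $(tz,t\bw)$. The resulting factor $t^{2N}$ cancels the $\epsilon^{-N}$ in Eq.~\eqref{kernel}. By Eq.~\eqref{factor}, the expression under the limit in Eq.~\eqref{KRpencil} equals
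\begin{equation}\label{scaled}
\int_0^{2\pi}\frac{d\phi}{2\pi}\int_{\C^N}F\big(tz,(c_t,t\bw)\big)\,g\big(M(tz)\,(zc_t,\bw)\big)\,d^2z\,d^{2N-2}\bw,
\qquad c_t=e^{i\phi}\sqrt{1-t^2|\bw|^2},
\end{equation}
where the integrand is read as zero unless $tz\in\Omega$ and $t|\bw|<1$.

\medskip\noindent\emph{The limit.}
Wherever the integrand is nonzero we have $|tz|\le R$, and hence
\begin{equation}\label{key}
|z|^2+|\bw|^2=|zc_t|^2+(1+|tz|^2)\,|\bw|^2\le(1+R^2)\,|(zc_t,\bw)|^2 .
\end{equation}
By Eq.~\eqref{lower} the integrand is therefore dominated, for every $t$, by the integrable function $\|F\|_\infty\,g\big(\kappa\,(z,\bw)/\sqrt{1+R^2}\,\big)$. So we may let $t\downarrow0$ under the integral sign, and Eq.~\eqref{scaled} tends to
\[
\int_0^{2\pi}\frac{d\phi}{2\pi}\,F(0,e^{i\phi}\be_1)\int_{\C^N}g\big(M(0)\,(e^{i\phi}z,\bw)\big)\,d^2z\,d^{2N-2}\bw .
\]
As $\int g=1$, a linear change of variables shows that the inner integral is $|\det M(0)|^{-2}=|p'(0)|^{-2}$. This proves Theorem~\ref{pencil}, and with it Theorem~\ref{main}.\qed

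\begin{remark}[Other regularizations]
The proof works for any continuous $g$ with $\int g=1$ and $|g(\by)|\le C(1+|\by|)^{-2N-1}$, with this bound in place of the Gaussian in the majorant. In particular, every compactly supported smooth mollifier gives the same limit.
\end{remark}

\begin{remark}[Bounded test functions]
For $|z|>2\|X\|$ and $\bv\in\Sph$ one has $|(X-z\id_N)\bv|\ge|z|/2$. With the Gaussian kernel, the region $|z|>2\|X\|+1$ thus contributes nothing in the limit. Hence Eq.~\eqref{KR} holds for all bounded continuous $F$, and the total mass of the regularized measure tends to $N$.
\end{remark}

\subsection{Real eigenvalues of a real matrix}\label{real}

Let $\mathbf S_N^{\R}$ be the unit sphere in $\R^N$, with the measure $d\sigma_N=\frac12dS$, and for $\by\in\R^N$ let $\delta^{(N)}_\epsilon(\by)=(2\pi\epsilon)^{-N/2}e^{-|\by|^2/(2\epsilon)}$. The same argument gives the real formula \cite[Theorem 3.1]{Fyo}.

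\begin{proposition}
Suppose that the real eigenvalues $x_1,\ldots,x_m$ of $X\in\mathcal M_N(\R)$ are simple, with real unit eigenvectors $\bv_1,\ldots,\bv_m$. For every $F\in C_c(\R\times\mathbf S_N^{\R})$,
\[
\lim_{\epsilon\downarrow0}\int_\R\int_{\mathbf S_N^{\R}}F(x,\bv)\,\delta^{(N)}_\epsilon\big((X-x\id_N)\bv\big)\,|p_X'(x)|\,d\sigma_N(\bv)\,dx
=\sum_{a=1}^m\frac{F(x_a,\bv_a)+F(x_a,-\bv_a)}2 .
\]
\end{proposition}

\begin{proof}
Localize and factorize as in Section~\ref{proof}, using an orthogonal change of $\bv$. In place of Eq.~\eqref{flat} there are two hemispheres $\bv=(\pm\sqrt{1-|\bw|^2},\bw)$, on each of which $d\sigma_N=\frac12(1-|\bw|^2)^{-1/2}d^{N-1}\bw$. Eqs.~\eqref{lower} and \eqref{key}, the latter with $t=1$, give $|(X-x\id_N)\bv|\ge\kappa|\bw|/\sqrt{1+R^2}$ on the support of $F$. So the region $|\bw|>\frac12$ is negligible as $\epsilon\downarrow0$. On the remaining region the weight $(1-|\bw|^2)^{-1/2}$ is bounded, and after the dilation it tends to $1$. Dominated convergence applies as before. The real linear change of variables produces $|\det M(0)|^{-1}=|p_X'(0)|^{-1}$, so each hemisphere contributes $\frac12F(0,\pm\be_1)$.
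\end{proof}

\section{Appendix: agreement with the coarea pull-back}

Let $0$ be a regular value of a smooth map $\Phi$ on a Riemannian manifold. The coarea pull-back $\delta(\Phi)\,d\mathrm{vol}$ is, by definition, the surface measure on $\Phi^{-1}(0)$ divided by the normal Jacobian of $\Phi$. We check that for $\Phi(z,\bv)=B(z)\bv$ this gives the measure found in Theorem~\ref{pencil}.

Work near one zero of $p$, normalized as in Section~\ref{proof}. In the coordinates of Eq.~\eqref{flat}, with $s=\sqrt{1-|\bw|^2}$, the metric on $\Omega\times\Sph$ is
\[
|dz|^2+s^2d\phi^2+ds^2+|d\bw|^2 .
\]
Its volume density is $s\sqrt{1+|\bw|^2/s^2}=1$, in agreement with $d\mu_N=\frac12dS$ and Eq.~\eqref{flat}. By Eq.~\eqref{factor} the zero set of $\Phi$ is the circle $z=0$, $\bw=0$. Along this circle $s=1$ and $ds=0$, so the coordinates $(\phi,z,\bw)$ are orthonormal there. Moreover,
\[
\Phi=M(0)\,(e^{i\phi}z,\bw)+O(|z|^2+|\bw|^2).
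\]
Thus $0$ is a regular value and the normal Jacobian is $|\det M(0)|^2=|p'(0)|^2$. Since $d^2z\,d\mu_N=\frac12\,d\mathrm{vol}$, the coarea meaning of $\frac1\pi\delta^{(2N)}(\Phi)\,d^2z\,d\mu_N$ on this circle is $|p'(0)|^{-2}\,d\phi/2\pi$. This is the corresponding term of Eq.~\eqref{KRpencil}.

\end{document}
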